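\documentclass{article}
\usepackage[sort]{natbib}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\MRC}{MRC}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Quadratic covariation estimation with jumps and noise:\\ the efficiency bound and when it can be attained}
\author{Claude}
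\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact local asymptotic minimax risk for estimating the entire quadratic covariation of a multivariate It\^o semimartingale from noisy, non-synchronous and possibly endogenous observations. The jumps may have any activity, and the volatility may jump together with the price. The upper bound comes from pre-averaging with a matrix version of the double exponential weight, corrected at each detected jump. We also show that a single estimator can attain the bound at every model if and only if the jumps are restricted to have finite variation. Without this restriction, an estimator which is efficient for jumps of finite activity does not even converge at the optimal rate uniformly near Brownian motion.
\end{abstract}

\section{Introduction}

The quadratic covariation of asset prices is the basic measure of risk computed from high-frequency data. Such data are contaminated by microstructure noise, and they are recorded at times which differ across assets and may depend on the prices. The prices also jump, often at the same moment as their volatilities. Several estimators converge at the optimal rate $n^{-1/4}$ in this situation, where $n$ is the observation frequency. Since this rate is slow, the size of the asymptotic variance matters a great deal.

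For continuous prices much is known about the smallest variance. \citet{GJ2001} obtained the bound $8\sigma^3\sqrt{\Upsilon}$ for a constant volatility $\sigma$ and Gaussian noise with variance $\Upsilon$. It was extended to deterministic volatility functions by \citet{R2011}, and to the multivariate non-synchronous case by \citet{BHMR2014} and \citet{H2018}. Under stochastic volatility the same variances are reached by spectral estimators \citep{AB2015}, and nearly reached by adaptive pre-averaging \citep{JM2015}.

With jumps, central limit theorems for the entire quadratic covariation are given by \citet{JPV2010}, \citet{BW2015} and \citet{K2016}. The question of efficiency was taken up by \citet{K2017}. He considered a scaled Brownian motion with finitely many jumps $\gamma_1,\gamma_2,\dots$ at known times, observed with Gaussian noise, and derived the bound
\begin{equation}\label{koike}
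8\sigma^3\sqrt{\Upsilon}+8\sigma\sqrt{\Upsilon}\sum_p\gamma_p^2 .
\end{equation}
He also showed that the modulated realized covariance (MRC) of \citet{CKP2010} attains the first term with the weight function $e^{-|x|}$, whereas no weight function makes it attain the second. \citet{BNW2019} later gave a feasible spectral estimator for the size of one jump of a univariate process, which is efficient when the coefficients are constant. Lower bounds for jumps in the absence of noise are due to \citet{CDG2014}.

In this paper $X$ is a $d$-dimensional It\^o semimartingale with spot covariance matrix $\Sigma_t$, and we study two questions:
\begin{enumerate}[noitemsep,label=(\alph*)]
\item \textit{What is the efficiency bound for the entire quadratic covariation $[X,X]_1$?}
\item \textit{Is there one estimator which attains it whatever the semimartingale is?}
\end{enumerate}

The answer to (a) is a single formula. Let $\Psi_t$ be the diagonal matrix of the noise variances divided by the observation intensities, and let $\Pi_t$ be the positive definite solution of $\Pi_t\Psi_t^{-1}\Pi_t=\Sigma_t$. For a symmetric matrix $\Lambda$, the optimal conditional variance for estimating $\tr(\Lambda[X,X]_1)$ is
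\begin{equation}\label{bound}
4\int_0^1\tr\bigl\{\Lambda(\Pi_{t-}+\Pi_t)\Lambda\,\dd[X,X]_t\bigr\}.
\end{equation}
For continuous $X$ this is the expression of \citet{BHMR2014}, and in Koike's model it is \eqref{koike}. We prove that \eqref{bound} gives the exact local asymptotic minimax risk. No restriction is put on the jump activity or on leverage, and the volatility needs no smoothness.

The answer to (b) depends on the small jumps. It is positive if they are restricted to be summable, and we give an explicit estimator. Otherwise it is negative in a strong sense. Every estimator which is efficient for jumps of finite activity loses the rate $n^{-1/4}$ in the worst case over each neighborhood of Brownian motion. This differs from the loss of rate found by \citet{JR2014} for the integrated volatility, which affects all estimators. Here the rate $n^{-1/4}$ is attained uniformly by the plain MRC estimator, and it is lost only by asking for efficiency. For a fixed model with mildly regular coefficients, our estimator still has the variance \eqref{bound} when the jumps have infinite variation.

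Section \ref{setting} describes the model and the estimator. Section \ref{main} states the results, and Section \ref{discussion} compares them with earlier ones and explains the role of the small jumps. Section \ref{proofs} contains the proofs.

\subsection*{General notation}

An asterisk denotes transposition and $\|\cdot\|$ is the Frobenius norm. We write $\Id$ for the identity and $\mathbf e_1,\dots,\mathbf e_d$ for the canonical basis of $\mathbb{R}^d$. The increment of a process $V$ over an interval $I$ is $V(I)$, and $|I|$ is the length of $I$. Stable convergence in law is denoted by $\to^{d_s}$. For this notion, and for the integral $\star$ with respect to a random measure, see Chapter 2 of \citet{JP2012}.

\section{The setting}\label{setting}

We fix a stochastic basis $\mathcal{B}^{(0)}=(\Omega^{(0)},\mathcal{F}^{(0)},\mathbf{F}^{(0)},P^{(0)})$. It carries a $d$-dimensional Wiener process $W$ and a Poisson random measure $\mu$ on $\mathbb{R}_+\times\mathcal{Z}$ with compensator $\dd t\,\nu(\dd z)$, where $\nu$ is a $\sigma$-finite measure on a Polish space $\mathcal Z$. With $\widetilde\mu$ denoting the compensated measure, the latent process is
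\[
X_t=\int_0^tb_s\,\dd s+\int_0^t\sigma_s\,\dd W_s+\delta\star\widetilde\mu_t,\qquad \Sigma_t=\sigma_t\sigma_t^*.
\]
At frequency $n$ the component $X^k$ is observed at $\mathbf F^{(0)}$-stopping times $0<t^k_1<t^k_2<\cdots$, whose counting process is $N^k$. We set $t^k_i=0$ for $i\le0$. The data consist of the times $t^k_i\le1$ and the values
\[
Y^k_i=X^k_{t^k_i}+\epsilon^k_i .
\]
The errors are defined on an extension of $\mathcal B^{(0)}$. Given $\mathcal F^{(0)}$ they are independent, and $\epsilon^k_i$ has the law $Q^k_{t^k_i}$, where $Q^k_t(\omega^{(0)},\dd x)$ is a progressively measurable transition probability with mean zero and variance $\Upsilon^k_t$. The observations of $X^k$ arrive at a rate close to $n\lambda^k_t$, in the sense of \ref{A3} below. We put
\[
\Psi_t=\diag(\Upsilon^1_t/\lambda^1_t,\dots,\Upsilon^d_t/\lambda^d_t),\qquad \VV_t=(\sigma_t,\lambda_t,\Upsilon_t),
\]
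and keep $\VV$ constant after time 1. A \emph{model} $\mm$ consists of $b,\sigma,\delta,\lambda,(Q^k)$ and the observation times for all $n$.

Functionals of the large jumps can be treated at no extra cost. We therefore fix a $C^1$ map $F:\mathbb{R}^d\to\mathbb{R}^{d'}$ which vanishes on $\{\|x\|\le3u_0\}$ for some $u_0>0$, and estimate
\[
\Xi=\Bigl([X,X]_1,\ \sum_{t\le1}F(\Delta X_t)\Bigr).
\]

For positive definite matrices $\Sigma$ and $\Psi$, choose $R$ and $\mathsf D=\diag(a_1,\dots,a_d)$ with $a_k>0$ such that $\Psi=RR^*$ and $\Sigma=R\mathsf D^2R^*$. Then define
\begin{equation}\label{APi}
A(\Sigma,\Psi)=(\Sigma\Psi^{-1})^{1/2}=R\mathsf DR^{-1},\qquad \Pi(\Sigma,\Psi)=A(\Sigma,\Psi)\Psi=R\mathsf DR^*.
\end{equation}
Both maps are smooth. Their values at $(\Sigma_t,\Psi_t)$ are denoted by $A_t$ and $\Pi_t$.

We now construct the estimator. Set
\[
h=n^{-1/2},\qquad \rho=h(\log n)^2,\qquad w=n^{-13/16},\qquad m=\lceil n^{1/8}\rceil,\qquad \kappa=\lceil\log n\rceil .
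\]
These values are convenient for the proofs and are not tuned for finite samples. The \emph{grid} $\{j/m\}$ divides $(0,1]$ into the blocks $B_j=((j-1)/m,j/m]$. Let $I_j=[(j-1)/m+2\rho,\,j/m-2\rho]$ and $\mathcal I=\bigcup_jI_j$.

\paragraph{Regularized times.} Neighboring observations should receive nearly equal weights even if their durations are very different. For this reason we use the moving averages $s^k_i=m^{-1}\sum_{l=0}^{m-1}t^k_{i-l}$. For a $d\times d$ matrix function $f$ we set
\[
Y(f)=\sum_{k=1}^d\ \sum_{i\ge2,\ t^k_i\le1}f(s^k_{i-1})\,\mathbf e_k\,\Delta_iY^k,\qquad \Delta_iY^k=Y^k_i-Y^k_{i-1}.
\]

\paragraph{Pre-averaging.} Fix an even $C^2$ function $\varphi:\mathbb R\to[0,1]$ which equals 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Our matrix version of Koike's weight function is
\[
g_{A,A'}(x)=\varphi(hx/\rho)\bigl\{e^{-|x|A}1_{\{x\le0\}}+e^{-xA'}1_{\{x>0\}}\bigr\},\qquad g_A=g_{A,A}.
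\]
For a given $A$, put $\mathcal L_A(S)=\frac12(AS+SA^*)$ and
\[
\overline Y_t=Y\bigl(g_A(\tfrac{\cdot-t}{h})\bigr),\qquad v^k_i(t)=\bigl\{g_A(\tfrac{s^k_{i-1}-t}{h})-g_A(\tfrac{s^k_i-t}{h})\bigr\}\mathbf e_k .
\]
The MRC estimator on the block $B_j$ is
\[
\MRC_j(A)=\frac1h\int_{I_j}\mathcal L_A\Bigl(\overline Y_t\overline Y_t^*+\sum_{k,i}v^k_i(t)v^k_i(t)^*\,\Delta_iY^k\Delta_{i+1}Y^k\Bigr)\dd t .
\]

\paragraph{Pilot estimators.} As in \citet{R2011} and \citet{JM2015}, the weights are estimated locally. Let $\widetilde\Sigma_j=m\MRC_j(\Id)$, and let $\widetilde\Psi_j$ be diagonal with entries
\[
\widetilde\Psi_j^{kk}=\frac{n}{2mN^k(B_j)^2}\sum_{i:\ t^k_{i-1},t^k_i\in B_j}(\Delta_iY^k)^2 .
\]
Among $l=j-\kappa-1,\dots,j-2$, take the first index which minimizes $\tr\widetilde\Sigma_l$. This choice avoids the blocks affected by jumps. Let $\widehat A^-_j$ and $\widehat\Pi^-_j$ be the values of \eqref{APi} at $(\widetilde\Sigma_l,\widetilde\Psi_l)$. Define $\widehat A^+_j$ and $\widehat\Pi^+_j$ in the same way from $l=j+2,\dots,j+\kappa+1$. We use $\Id$ if one of the $\kappa$ blocks does not exist, or if the selected matrices are undefined or not positive definite.

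\paragraph{Correction at the jumps.} Jumps are located by differences of local averages, in the spirit of \citet{LM2012}, but on the much shorter scale $w$. Let $\widehat S_j$ be the first maximizer of $\|D_t\|$ over $I_j$, where $D_t=Y((1-|\cdot-t|/w)_+\Id)$. For a threshold $u>0$ and $\chi(x)=1\wedge(x-1)_+$, set
\[
\chi_j=\chi(\|D_{\widehat S_j}\|/u),\qquad
\widehat J_j=Y\bigl(g_{\widehat A^-_j,\widehat A^+_j}(\tfrac{\cdot-\widehat S_j}{h})\bigr),\qquad
\widehat R_j=\frac1h\int_{I_j\cap[\widehat S_j-2\rho,\widehat S_j+2\rho]}\mathcal L_{\widehat A_j^-}(\overline Y_t\overline Y_t^*)\,\dd t,
\]
where $\overline Y_t$ is computed with $A=\widehat A_j^-$. Our estimator is $\widehat\Xi_n(u)=(\widehat{QV}_n,\widehat F_n)$, where
\[
\widehat{QV}_n=\sum_{j=1}^m\Bigl\{\MRC_j(\widehat A^-_j)+\chi_j\bigl(\widehat J_j\widehat J_j^*-\widehat R_j\bigr)\Bigr\},\qquad \widehat F_n=\sum_{j=1}^m\chi_jF(\widehat J_j).
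\]
Thus, around a detected jump, the average of the squared pre-averaged returns is replaced by the square of the one return centered at the jump.

\section{Main results}\label{main}

\subsection{Conditions}

Fix a constant $K\ge2$, a constant $K'$ at least equal to the 26th moment of $\mathbf N(0,1)$, and a sequence $\bar e_n\to0$ with $\bar e_n\ge n^{-1/8}$. Let $\Gamma\ge0$ be a bounded measurable function on $\mathcal Z$ with $\int\Gamma^2\dd\nu<\infty$. We denote by $\mathcal M(\Gamma)$ the class of all models satisfying the following three conditions.

\begin{enumerate}[label={\normalfont[A\arabic*]}]
\item\label{A1} $b$ is progressively measurable with $\|b\|\le K$, and $\delta$ is predictable with $\|\delta(t,z)\|\le\Gamma(z)$. The process $\sigma$ is c\`adl\`ag and adapted, and the eigenvalues of $\Sigma$ lie in $[1/K,K]$.

\item\label{A2} $\Upsilon^k$ is c\`adl\`ag with values in $[1/K,K]$, and $\int x^{26}Q^k_t(\dd x)\le K'(\Upsilon^k_t)^{13}$.

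\item\label{A3} $\lambda^k$ is c\`adl\`ag and adapted with values in $[1/K,K]$, and $P(e_n>\bar e_n)\le\bar e_n$, where
\[
e_n=n^{-1/8}\max_k\ \sup_{0\le s\le t\le1,\ t-s\le n^{-7/8}}\Bigl|N^k_t-N^k_s-n\int_s^t\lambda^k_{s'}\,\dd s'\Bigr| .
\]
\end{enumerate}

The next condition is used only in Theorem \ref{thm:clt}(c).

\begin{enumerate}[label={\normalfont[A4]}]
\item\label{A4} For some $\varpi\in(0,1)$ and $L>0$ we have $\int\Gamma^{2-\varpi}\dd\nu<\infty$ and $e_n=O_p(n^{-\varpi})$. Moreover, for all $s,t\in[0,1]$ and all stopping times $S\le1$,
\[
E\Bigl[\sup_{0\le s'\le t}\|\VV_{S+s'}-\VV_S\|\Bigr]\le Lt^\varpi,\qquad \int E\|\delta(t,z)-\delta(s,z)\|^2\nu(\dd z)\le L|t-s|^\varpi .
\]
\end{enumerate}

\begin{rmk}
Up to localization, the bound on $\delta$ in \ref{A1} is the usual one for It\^o semimartingales with arbitrary jump activity. The jumps are summable in every model of $\mathcal M(\Gamma)$ if and only if $\int\Gamma\,\dd\nu<\infty$. Condition \ref{A4} allows any Blumenthal--Getoor index below 2, rough volatility, and common jumps of price and volatility. The high moment in \ref{A2} is used only to handle the unknown jump times.
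\end{rmk}

\begin{example}[Observation times]
Any scheme with $e_n\to^p0$ satisfies the last requirement of \ref{A3} for a suitable $\bar e_n$. The \emph{regular scheme}, defined by $n\int_0^{t^k_i}\lambda^k_s\dd s=i$, has $e_n\le n^{-1/8}$. By the exponential inequality for martingales, $e_n\to^p0$ also holds for point processes with stochastic intensities $n\lambda^k$. The same inequality covers the times at which $\int\sigma\,\dd W$ hits barriers of order $n^{-1/2}$, as in Example 3.2 of \citet{K2017}. Nothing further is assumed about how the times depend on $W$ and $\mu$.
\end{example}

For two models we set
\[
\dist(\mm,\mm')=E\Bigl[\sup_{t\le1}\|\VV_t-\VV'_t\|+\int_0^1\|b_t-b'_t\|^2\dd t+\int_0^1\!\!\int\|\delta(t,z)-\delta'(t,z)\|^2\nu(\dd z)\dd t\Bigr].
\]
We call $\mm\in\mathcal M(\Gamma)$ \emph{interior} if it also satisfies \ref{A1}--\ref{A3} with $(K/2,\Gamma/2)$ in place of $(K,\Gamma)$, and if $\VV$ jumps only at the times of atoms $(t,z)$ of $\mu$ with $\Gamma(z)>0$. Since $\delta$ may vanish at such an atom, $\VV$ can jump with or without $X$.

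\subsection{Results}

Given a model $\mm$, take a symmetric random matrix $Z^c$ and a vector $U_t$ for each jump time $t$ of $X$, defined on an extension of $\mathcal B^{(0)}$. Conditionally on $\mathcal F^{(0)}$ they are independent and centered Gaussian. The variance of $\tr(\Lambda Z^c)$ is $8\int_0^1\tr(\Lambda\Pi_t\Lambda\Sigma_t)\dd t$ for symmetric $\Lambda$, and the covariance matrix of $U_t$ is $\Pi_{t-}+\Pi_t$. Set
\[
Z=\Bigl(Z^c+\sum_{t\le1}(\Delta X_tU_t^*+U_t\Delta X_t^*),\ \sum_{t\le1}\nabla F(\Delta X_t)U_t\Bigr).
\]
The conditional variances of the first component are given by \eqref{bound}.

\begin{theorem}\label{thm:clt}
Let $\mm,\mm_n\in\mathcal M(\Gamma)$ with $\dist(\mm,\mm_n)\to0$. Suppose that the data and the target $\Xi$ at frequency $n$ come from $\mm_n$.
\begin{enumerate}[noitemsep,label={\normalfont(\alph*)}]
\item For each $u\in(0,u_0]$ we have $n^{1/4}(\widehat\Xi_n(u)-\Xi)\to^{d_s}Z(u)$, where $Z(u)$ does not depend on the sequence $(\mm_n)$, and $Z(u)\to^pZ$ as $u\to0$.
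\item If $\int\Gamma\,\dd\nu<\infty$, then $n^{1/4}(\widehat\Xi_n(1/\log n)-\Xi)\to^{d_s}Z$.
\item The conclusion of {\normalfont(b)} also holds if $\mm_n=\mm$ for all $n$ and \ref{A4} is satisfied.
\end{enumerate}
\end{theorem}

A \emph{loss} is a bounded, uniformly continuous function $\ell\ge0$ whose sublevel sets are convex and symmetric. For an estimator $T_n$, that is, a measurable function of the data, set
\[
\mathcal R_n(T_n;\mm,\varepsilon)=\sup_{\mm'\in\mathcal M(\Gamma):\ \dist(\mm,\mm')<\varepsilon}E_{\mm'}\bigl[\ell(n^{1/4}(T_n-\Xi))\bigr].
\]
The following theorem answers question (a).

\begin{theorem}\label{thm:minimax}
For every interior model $\mm$ of $\mathcal M(\Gamma)$ and every loss $\ell$,
\[
\lim_{\varepsilon\to0}\liminf_{n\to\infty}\inf_{T_n}\mathcal R_n(T_n;\mm,\varepsilon)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\inf_{T_n}\mathcal R_n(T_n;\mm,\varepsilon)=E[\ell(Z)].
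\]
\end{theorem}

In Theorem \ref{thm:minimax} the estimator may depend on $\varepsilon$. Question (b) asks whether this dependence can be removed.

\begin{Def}
A sequence $(T_n)$ is \emph{efficient on $\mathcal M(\Gamma)$} if $\lim_{\varepsilon\to0}\limsup_n\mathcal R_n(T_n;\mm,\varepsilon)\le E[\ell(Z)]$ for every interior model $\mm$ of $\mathcal M(\Gamma)$ and every loss $\ell$.
\end{Def}

Let $\mm_0$ be the model in which $X=W$ is observed at the times $i/n$ with standard normal noise.

\begin{theorem}\label{thm:dichotomy}
An efficient sequence of estimators on $\mathcal M(\Gamma)$ exists if and only if $\int\Gamma\,\dd\nu<\infty$. More precisely:
\begin{enumerate}[noitemsep,label={\normalfont(\alph*)}]
\item If $\int\Gamma\,\dd\nu<\infty$, then $\widehat\Xi_n(1/\log n)$ is efficient on $\mathcal M(\Gamma)$.
\item Let $\int\Gamma\,\dd\nu=\infty$, and suppose that $(T_n)$ is efficient on each of the finite activity classes $\mathcal M(\Gamma1_{\{\Gamma>\alpha\}})$, $\alpha>0$. Then, for all $\varepsilon,x>0$,
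\[
\lim_{n\to\infty}\ \sup_{\mm'\in\mathcal M(\Gamma):\ \dist(\mm_0,\mm')<\varepsilon}P_{\mm'}\bigl(n^{1/4}\|T_n-\Xi\|>x\bigr)=1 .
\]
\end{enumerate}
\end{theorem}

\begin{rmk}[Feasible limit theorem]
For a fixed model, $\frac4m\sum_j\tr\{\Lambda(\widehat\Pi_j^-+\widehat\Pi_j^+)\Lambda\widetilde\Sigma_j\}$ converges in probability to \eqref{bound}. Indeed, \eqref{pilot0} below gives $\sum_j\|\widetilde\Sigma_j/m-[X,X](B_j)\|\to^p0$, and then Lemma \ref{lem:pilot} and bounded convergence apply. Hence Theorem \ref{thm:clt}(b)--(c) yields confidence intervals for $\tr(\Lambda[X,X]_1)$.
\end{rmk}

\section{Discussion}\label{discussion}

\subsection{Comparison with other approaches}

Let $d=1$, $\lambda=1$, and let $\sigma$ and $\Upsilon$ be constant. The jumps then add $c\,\sigma\sqrt\Upsilon\sum_t(\Delta X_t)^2$ to the asymptotic variance. By the formulas in Section 5.3 of \citet{K2017}, $c=12$ for the MRC estimator with the weight $e^{-|x|}$, $c=9$ for the estimator of \citet{BW2015}, and $c=4\sqrt5$ for Koike's threshold estimator with oracle tuning. Our estimator has $c=8$. When the volatility jumps, the optimal variance for a jump size is $(\sigma_{t-}+\sigma_t)\sqrt\Upsilon$, and we reach it by using different bandwidths on the two sides.

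The gain can be much larger for $d>1$. If $\Psi=\Id$ and $\Sigma$ is continuous, the optimal variance for $\Delta X^k_t$ is $2(\Sigma_t^{1/2})^{kk}$, compared with $2(\Sigma_t^{kk})^{1/2}$ when only $Y^k$ is used. For equal variances and correlations close to 1, the ratio is close to $d^{-1/2}$. So the gain from correlated assets found by \citet{BHMR2014} extends to the jumps, including jumps of one asset alone.

\subsection{The role of the small jumps}

Let $d=1$ and $\sigma=\Psi=1$. To first order, an efficient estimator multiplies a continuous increment by an average of the neighboring returns with the kernel $(1+|x|)e^{-|x|}$. It multiplies a jump by an average with the kernel $e^{-|x|}$. The compensator of the jumps is continuous, so it receives the first kernel, while the jumps which it compensates receive the second.

If the signs of the jumps follow the returns over the last $h$ units of time, these two contributions do not cancel. The resulting bias is of order $n^{-1/4}\sum_t|\Delta X_t|$, and this sum can be arbitrarily large while $\sum_t(\Delta X_t)^2$ is arbitrarily small. Section \ref{proof:dichotomy} turns this observation into a proof.

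\subsection{Scope of the bound}

The neighborhoods in Theorem \ref{thm:minimax} tie the noise to that of $\mm$ only through $\Upsilon$, and the times only through $\lambda$. The theorem therefore says that Gaussian noise and regular schemes are least favorable. It does not say that a particular noise law or a particular endogenous scheme carries no further information. Singular $\Sigma$, and noise which is correlated over time or across assets, are not covered.

\section{Proofs}\label{proofs}

\subsection{Preliminaries}\label{prelim}

In Sections \ref{prelim}--\ref{proof:clt} the data come from a sequence $\mm_n\in\mathcal M(\Gamma)$, and we omit the index $n$ from its coefficients. Convergence of $\mm_n$ to $\mm$ is assumed only where stated. In that case the quantities of $\mm$ are marked by $\circ$, and by passing to subsequences we assume $\sup_t\|\VV_t-\VV^\circ_t\|\to0$ a.s. We fix a symmetric matrix $\Lambda$. The relation $x\lesssim y$ means that $x\le Cy$ for large $n$, with a non-random constant $C$. Put $r=m/n$, so that $r\ll w\ll h\ll\rho\ll1/m$.

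\paragraph{Observation times.} Let $e_n(t)$ be defined as $e_n$ with $[0,t]$ in place of $[0,1]$. This process is adapted and nondecreasing, and its jumps are at most $n^{-1/8}$. After the time $\tau=\inf\{t:e_n(t)>\bar e_n\}\wedge1$, replace $N^k_t$ by $N^k_\tau+\lfloor n\int_\tau^t\lambda^k_s\dd s\rfloor$. This changes the data with probability at most $\bar e_n$. We may thus assume $e_n\le3\bar e_n$ everywhere.

It follows that $|N^k(I)-n\int_I\lambda^k_s\dd s|\lesssim e_n(n|I|+m)$ for all intervals $I=(s,t]\subset[0,1]$. We have $s^k_i-s^k_{i-1}=(t^k_i-t^k_{i-m})/m$. Hence, for $t_i^k\le1$,
\begin{equation}\label{times}
s^k_i-s^k_{i-1}\lesssim1/n,\qquad 0\le t^k_i-s^k_{i-1}\lesssim r .
\end{equation}
For $i\ge m$ we also have $n(s^k_i-s^k_{i-1})=(1+O(e_n))/\bar\lambda^k_i$, where $\bar\lambda_i^k$ is the mean of $\lambda^k$ over $(t^k_{i-m},t^k_i]$.

\paragraph{Filtrations.} We condition on the large jumps, as is customary \citep{JP2012}. For $\alpha\in(0,\infty]$ let $\PP_\alpha$ index the atoms $(S_p,z_p)$ of $\mu$ with $S_p\le1$ and $\Gamma(z_p)>\alpha$. Their expected number is $O(\alpha^{-2})$. Put $\Delta_p=\Delta X_{S_p}$ and $q(\alpha)=\int_{\{\Gamma\le\alpha\}}\Gamma^2\dd\nu$.

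Let $\mathbf G^\alpha$ be the filtration $\mathbf F^{(0)}$ enlarged at time 0 by these atoms. Let $\mathbf F^\alpha$ be the further enlargement in which $\epsilon^k_i$ is revealed at the predictable time $t^k_i+1/n$. Since the $Q^k$ are progressively measurable,
\begin{equation}\label{immersion}
E[U|\mathcal F^\alpha_t]=E[U|\mathcal G^\alpha_t]\quad\text{for every bounded $\mathcal F^{(0)}$-measurable $U$.}
\end{equation}
In $\mathbf F^\alpha$ the process $W$ is still a Wiener process, and the restriction of $\mu$ to $\{\Gamma\le\alpha\}$ keeps its compensator. Removing the jumps in $\PP_\alpha$ from $X$ leaves
\[
X^\alpha=\int_0^\cdot b^\alpha_s\dd s+M+J^\alpha,\qquad M=\int_0^\cdot\sigma_s\dd W_s,\qquad J^\alpha=(\delta1_{\{\Gamma\le\alpha\}})\star\widetilde\mu .
\]
Here $b^\alpha=b-\int_{\{\Gamma>\alpha\}}\delta\,\dd\nu$ satisfies $\|b^\alpha\|\lesssim1+1/\alpha$. We write $Y^\alpha$ for the data with $X^\alpha$ in place of $X$.

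\paragraph{The noise martingale.} Set
\[
\EE^k_t=\sqrt n\sum_{i\ge1,\ t^k_i\le1}(s^k_i-s^k_{i-1})\epsilon^k_i1_{\{t^k_i+1/n\le t\}},\qquad \MM=(M,\EE).
\]
The process $\EE$ is an $\mathbf F^\alpha$-martingale, also conditionally on $\mathcal F^{(0)}$. It is therefore orthogonal to every square-integrable $\mathbf G^\alpha$-martingale. Its jump times are predictable, so $[X^\alpha,\EE]=0$. Its predictable covariation is diagonal, with jumps $n(s^k_i-s^k_{i-1})^2\Upsilon^k_{t^k_i}$. Hence $\tr\langle\MM\rangle(I)\lesssim|I|+r$.

Suppose that $\mm_n\to\mm$ and put $C=\diag(\Sigma^\circ,\Psi^\circ)$. The estimates for the times show that, almost surely, for every $t\in(0,1)$ and all intervals $I_n$ shrinking to $t$ with $|I_n|\ge w$,
\begin{equation}\label{bracket}
\frac{\langle\MM\rangle(I_n)}{|I_n|}\to C_t\ \text{ if }I_n\subset[t,1],\qquad \frac{\langle\MM\rangle(I_n)}{|I_n|}\to C_{t-}\ \text{ if }I_n\subset[0,t].
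\end{equation}

By the Doob and Rosenthal inequalities given $\mathcal F^{(0)}$, the oscillation of $\EE$ on an interval of length $6w$ has 26th moment $O(w^{13})$. Summing over $O(1/w)$ intervals gives
\begin{equation}\label{osc}
\varrho_n:=\sup_{|t-s|\le3w}\|\EE_t-\EE_s\|=O_p(w^{12/26})=O_p(n^{-3/8}).
\end{equation}

Finally, let $\check X^k_s=X^k_{t^k_i}$ and $\dd\check\EE^k_s=\sqrt n\,\epsilon^k_i\,\dd s$ for $s\in[s^k_{i-1},s^k_i)$, with $\check\EE_0=0$. Then $\|\check\EE-\EE\|\lesssim\varrho_n$ by \eqref{times}. For Lipschitz $f$ supported in $[\rho,1-\rho]$ and any $x\in\mathbb R^d$, summation by parts gives
\begin{equation}\label{sbp}
Y(f)=-\int f'(s)(\check X_s-x)\,\dd s-h\int f'(s)\,\dd\check\EE_s .
\end{equation}

\subsection{Proof of Theorem \ref{thm:clt}}\label{proof:clt}

We first write the error of the MRC estimator as a double stochastic integral. This representation also controls the pilot estimators. We then expand the corrections at the jumps, which leads to Proposition \ref{prop:expansion}. Finally we find the joint limit of the terms in that expansion.

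\subsubsection{Decomposition of the MRC estimator}

Let $\mathcal A$ be the compact set of the matrices $A(\Sigma,\Psi)$ for which $\Sigma$ and $\Psi$ have eigenvalues in $[(2dK^2)^{-1},2dK^2]$. For $A\in\mathcal A$ put $\Lambda_A=\frac12(\Lambda A+A^*\Lambda)$, so that $\tr(\Lambda\mathcal L_A(S))=\tr(\Lambda_AS)$. Define the $d\times2d$ and $2d\times2d$ matrix functions
\[
\mathbf g_A=(g_A,-g_A'),\qquad \mathbf k_A(x)=2\int\mathbf g_A(y)^*\Lambda_A\mathbf g_A(y-x)\,\dd y .
\]
The upper left $d\times d$ block of $\mathbf k_A$ is an even function, denoted by $k_A$.

There is $c>0$ with $\|e^{-xA}\|\lesssim e^{-2cx}$ for $x\ge0$ and $A\in\mathcal A$. Let
\[
\|f\|_*=\sup_{x\ne0}e^{c|x|}\bigl(\|f(x)\|+\|f'(x)\|+\|f''(x)\|\bigr).
\]
By Duhamel's formula, $g_{A,A'}$ and $k_A$ are bounded and Lipschitz in $A,A'\in\mathcal A$ for this norm. The cutoff $\varphi$ changes them by less than any power of $n$, so we ignore it when computing limits. Differentiating $e^{-xA^*}\Lambda e^{-xA}$ gives
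\begin{equation}\label{normal}
\int g_A(x)^*\Lambda_Ag_A(x)\,\dd x=\Lambda+O(1/n).
\end{equation}

In this subsection the block $B_j$ uses a weight $A_{(j)}\in\mathcal A$ which is a function of the data up to time $(j-2)/m$. We write $A(t)=A_{(j)}$ for $t\in B_j$. For $t\in\mathcal I$ define a $d\times2d$ matrix process $\gamma_t(s)$ as follows. Its $k$th column is $g_{A(t)}((s^k_{i-1}-t)/h)\mathbf e_k$ for $s\in(t^k_{i-1},t^k_i]$. Its $(d+k)$th column is $v^k_i(t)/\{\sqrt n(s^k_i-s^k_{i-1})\}$ for $s\in[t^k_i+1/n,t^k_{i+1}+1/n)$. It vanishes for $|s-t|>3\rho/2$, and so it is predictable. With $V^\alpha=(X^\alpha,\EE)$ we have $\overline Y^\alpha_t=\int\gamma_t\,\dd V^\alpha$. By \eqref{times}, for $|s'-s|\le w$,
\begin{equation}\label{gamma}
\|\gamma_t(s)\|\lesssim e^{-c|s-t|/h},\qquad \bigl\|\gamma_t(s')-\mathbf g_{A(t)}(\tfrac{s-t}h)\bigr\|\lesssim\frac whe^{-c|s-t|/h}+1_{\{|s-t|\le2w\}} .
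\end{equation}
For a $2d$-dimensional semimartingale $V$, set $\overline V_t(s)=\int_0^s\gamma_t\,\dd V$ and
\[
H(V)_s=\frac2h\int_{\mathcal I}\gamma_t(s)^*\Lambda_{A(t)}\overline V_t(s-)\,\dd t,\qquad
\Omega_s=\frac1h\int_{\mathcal I}g_{A(t)}(\tfrac{s-t}h)^*\Lambda_{A(t)}g_{A(t)}(\tfrac{s-t}h)\,\dd t .
\]
The process $\Omega$ is bounded. By \eqref{normal} it equals $\Lambda+O(1/n)$ at distance at least $3\rho$ from the grid.

\begin{lem}\label{lem:decomp}
Fix $\alpha\in(0,\infty]$. If $\MRC_j$ is computed from $Y^\alpha$, then
\[
\sum_{j=1}^mE\Bigl|\tr(\Lambda\MRC_j(A_{(j)}))-\int_{B_j}H(V^\alpha)^*\dd V^\alpha-\int_{B_j}\tr(\Omega_s\,\dd[X^\alpha,X^\alpha]_s)\Bigr|=O(n^{-3/8}).
\]
\end{lem}

\begin{proof}
Apply It\^o's formula to $(\overline Y_t^{\alpha})^*\Lambda_{A(t)}\overline Y^\alpha_t$ and integrate over $t\in I_j$. By Fubini's theorem the stochastic integrals give $\int_{B_j}H(V^\alpha)^*\dd V^\alpha$. By \eqref{times}, the covariation of $X^\alpha$ gives the term with $\Omega$, up to $O(r/h)\tr[X^\alpha,X^\alpha](B_j)$.

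The covariation of $\EE$ and the bias correction together give
\[
\sum_{k,i}c^k_i\bigl\{(\epsilon^k_i)^2+\Delta_iY^{\alpha,k}\Delta_{i+1}Y^{\alpha,k}\bigr\}+\sum_{k\ne l}\ \sum_{t^k_i=t^l_{i'}}c^{kl}_{ii'}\epsilon^k_i\epsilon^l_{i'} .
\]
Only observations in $B_j$ occur here. The coefficients are $O(1/n)$, and they are determined by $\mathcal F^{(0)}$ and the noise before $B_j$. The terms $(\epsilon_i^k)^2$ cancel. The remaining pure noise terms are $O(n)$ products of two different errors, so their sum is $O(n^{-1/2})$ in $L^2$. Since $E\sum_i(\Delta_iX^{\alpha,k})^2=O(1)$, the Schwarz inequality shows that the terms containing an increment of $X^\alpha$ are $O(n^{-1/2})$ in $L^1$. Finally, $r/h=mn^{-1/2}=O(n^{-3/8})$.
\end{proof}

We say that $V=\int_0^\cdot\beta_s\dd s+N$ has \emph{size} $L$ if $\|\beta\|\le L$ and $N$ is a martingale with $\tr\langle N\rangle(I)\le L^2(|I|+r)$ for all intervals $I$. For $s$ at distance at least $4\rho$ from the grid, put
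\[
\zeta(N)_s=\int_{(s-2\rho,s]}\mathbf k_{A(s)}(\tfrac{s-s'}h)\,\dd N_{s'} .
\]
For the other $s$, which form a set of measure $O(m\rho)$, put $\zeta(N)_s=0$.

\begin{lem}\label{lem:H}
\begin{enumerate}[noitemsep,label={\normalfont(\alph*)}]
\item Let $V,V'$ have sizes $L,L'$, and let $B$ be a block or $[0,1]$. Then
\[
E\sup_{|s'-s|\le h}\|H(V)_{s'}\|^2\lesssim L^2h,\qquad E\Bigl|\int_BH(V)^*\dd V'\Bigr|^2\lesssim L^2L'^2h|B| .
\]
If $V$ has no martingale part, then $\|H(V)\|\lesssim Lh$. The fourth moments of $\sup_{|s'-s|\le h}\|H(\MM)_{s'}\|$ and $\|\zeta(\MM)_s\|$ are $O(h^2)$.
\item Let $N$ be a martingale of bounded size. Then $E\sup_{s\le s'\le s+w}\|H(N)_{s'}-\zeta(N)_s\|^2\lesssim w$ for $s$ at distance at least $4\rho$ from the grid.
\item If moreover $\phi^n$ converges in $L^2(P^{(0)}\otimes\dd s)$, then $\sup_{t\le1}n^{1/4}|\int_0^tH(N)_s^*\phi^n_s\dd s|\to^p0$.
\end{enumerate}
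\end{lem}

\begin{proof}
(a) The Doob inequality and \eqref{gamma} give $E\sup_s\|\overline V_t(s)\|^2\lesssim L^2h$, and $\|\overline V_t\|\lesssim Lh$ if there is no martingale part. The bounds for $H$ follow from Minkowski's inequality. The bound for the integral follows by dividing $B$ into intervals of length $h$. For the fourth moments, use the Burkholder inequality for $M$ and the conditional Rosenthal inequality for $\EE$.

(b) In $H(N)_{s'}$ we make three replacements. First replace $\gamma_t(s')$ by $\mathbf g_{A(t)}((s-t)/h)$. Then replace $\overline N_t(s'-)$ by $\overline N_t(s)$. Finally replace $\gamma_t$ by $\mathbf g_{A(t)}((\cdot-t)/h)$ inside $\overline N_t(s)$. By \eqref{gamma} the errors in $L^2$ are $O(w/\sqrt h)$, $O(\sqrt w)$ and $O(\sqrt w)$. By Fubini's theorem the result is $\zeta(N)_s$.

(c) The processes $n^{1/4}H(N)$ are bounded in $L^2(P\otimes\dd s)$, and $n^{1/4}(H(N)-\zeta(N))\to0$ in this space. Finite sums of bounded variables times indicators of intervals are dense in $L^2(P^{(0)}\otimes\dd s)$. So it suffices to show that $n^{1/4}\int_0^t\zeta(N)_s\dd s\to^p0$ uniformly in $t$. The variables $\zeta(N)_s$ are centered and uncorrelated at lags above $2\rho$, so this integral has second moment $O(\rho)$. The Schwarz inequality gives equicontinuity in $t$.
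\end{proof}

Lemmas \ref{lem:decomp} and \ref{lem:H}(a) with $\alpha=\infty$ show that $\sum_j\MRC_j(\Id)$ converges at the rate $n^{-1/4}$ uniformly over $\mathcal M(\Gamma)$, as stated in the introduction.

\subsubsection{The pilot estimators}

Let $B_j^\pm$ be the union of the $\kappa$ blocks used for $\widehat A^\pm_j$.

\begin{lem}\label{lem:pilot}
There are variables $x_n=O_p(n^{-1/16}+e_n+q(m^{-1/4}))$ such that the following holds with probability tending to one. All $\widehat A_j^\pm$ belong to $\mathcal A$, all $\widehat\Pi_j^\pm$ are bounded by a constant, and
\[
\|\widehat A^\pm_j-A_t\|+\|\widehat\Pi^\pm_j-\Pi_t\|\lesssim x_n+\sup_{s\in B^\pm_j}\|\VV_s-\VV_t\|\qquad\text{for all $t$ and }\kappa+1<j<m-\kappa .
\]
\end{lem}

\begin{proof}
Take $A_{(j)}=\Id$ and $\alpha=\infty$ in Lemmas \ref{lem:decomp} and \ref{lem:H}(a). Then $\Omega_s=\omega_s\Lambda$, where the scalar $\omega_s\in[0,1]$ equals $1+O(1/n)$ at distance at least $3\rho$ from the grid. We obtain
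\begin{equation}\label{pilot0}
\sum_jE\Bigl\|\widetilde\Sigma_j/m-\int_{B_j}\omega_s\,\dd[X,X]_s\Bigr\|\lesssim(mh)^{1/2}\lesssim n^{-3/16}.
\end{equation}
Thus, uniformly in $j$,
\[
\widetilde\Sigma_j=m\int_{B_j}\Sigma_s\dd s+\Theta_j+O_p(n^{-1/16}),
\]
where $\Theta_j$ is positive semidefinite and $\tr\Theta_j\le y_j:=m\,(\Gamma^2\star\mu)(B_j)$.

The sum of squares in $\widetilde\Psi_j^{kk}$ equals $2\sum_{t^k_i\in B_j}\Upsilon^k_{t_i^k}$ up to $O(\sqrt n)$ in $L^1$. Hence, up to $O_p(n^{-1/4}+e_n)$ uniformly in $j$, the entry $\widetilde\Psi_j^{kk}$ is an average of $\Upsilon^k$ over $B_j$ divided by an average of $\lambda^k$ over $B_j$.

The $y_j$ are independent. A block contains an atom with $\Gamma>m^{-1/4}$ with probability $O(m^{-1/2})$. So the Markov inequality gives $P(y_j>10q(m^{-1/4}))\le1/e$ for large $n$. With probability at least $1-me^{-\kappa}\to1$, every run of $\kappa$ blocks therefore contains one with $\tr\Theta_j\le10q(m^{-1/4})$.

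The selected block $l$ has the smallest trace in its run. Hence $\|\Theta_l\|\le\tr\Theta_l$ is at most $O(x_n)$ plus the oscillation of $\tr\Sigma$ over the run. For the same reason the eigenvalues of $\widetilde\Sigma_l$ lie between $1/K-O(x_n)$ and $dK+O(x_n)$. The lemma follows because \eqref{APi} is Lipschitz on compact sets.
\end{proof}

From now on we replace $\widehat A^\pm_j$ by $\Id$ when it is not in $\mathcal A$, and we take $A_{(j)}=\widehat A_j^-$.

\subsubsection{Expansion at the jumps}

Let $u$ be either a constant in $(0,u_0]$ or $1/\log n$. Fix $\alpha\in(0,u_0]$ and put $\alpha'=\alpha\wedge(u/2)$. Then $\#\PP_{\alpha'}=O_p((\log n)^2)$. With probability tending to one, the times $S_p$, $p\in\PP_{\alpha'}$, lie in distinct blocks $B_{j(p)}$ with $\kappa+1<j(p)<m-\kappa$, at distance more than $10\rho$ from the grid. We work on this event, which belongs to $\mathcal F^{\alpha'}_0$.

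\begin{lem}\label{lem:detect}
With probability tending to one, $\chi_j=0$ unless $j=j(p)$ for some $p\in\PP_{\alpha'}$. For such $j$, the inequality $\chi_j>0$ implies $|\widehat S_j-S_p|<w$, and $\|\Delta_p\|>5u/2$ implies $\chi_j=1$. Moreover,
\[
\max_p|\chi_{j(p)}-\chi(\|\Delta_p\|/u)|=O_p(n^{-1/20}/u).
\]
\end{lem}

\begin{proof}
Let $a=n^{-1/10}$. Since $a^{-4}w\to0$, the atoms in $\PP_a$ are more than $3w$ apart with probability tending to one. By the Burkholder inequality, the oscillation of $X^a$ on an interval of length $6w$ has fourth moment $O((w/a)^4+w^2+wa^2)$. Its maximum over all such intervals is therefore $O_p(a^{1/2})$. By \eqref{sbp} and \eqref{osc}, the noise contributes $O(h\varrho_n/w)=O_p(n^{-1/16})$ to $D_t$. The use of regularized times changes the weight of a jump by $O(r/w)=O(n^{-1/16})$. Hence
\[
\sup_{t\in\mathcal I}\Bigl\|D_t-\sum_{p\in\PP_a}\Delta_p\bigl(1-|t-S_p|/w\bigr)_+\Bigr\|=O_p(n^{-1/20}).
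\]
The summands have disjoint supports, and those with $p\notin\PP_{\alpha'}$ have norm at most $u/2$. All the claims follow.
\end{proof}

For $p\in\PP_{\alpha'}$ and $|x|\le3\rho/h$ define the rescaled paths
\[
\mathsf x_p(x)=n^{1/4}\{(M+J^{\alpha'})_{S_p+hx}-(M+J^{\alpha'})_{S_p}\},\qquad \mathsf e_p(x)=n^{1/4}(\EE_{S_p+hx}-\EE_{S_p}).
\]
Let $\xi_p=1+\sup_x(\|\mathsf x_p(x)\|+\|\mathsf e_p(x)\|)/(1+|x|)$. The Doob inequality on dyadic ranges of $x$ gives $E[\xi_p^2|\mathcal F_0^{\alpha'}]\lesssim1$, so $\max_p\xi_p=O_p(\log n)$.

Let $f$ be a continuous, possibly random, matrix function which is $C^2$ off the origin and supported in $[-2\rho/h,2\rho/h]$. Put
\[
\UU_p(f)=\int\{f''(x)\mathsf e_p(x)-f'(x)\mathsf x_p(x)\}\,\dd x,\qquad\text{so that}\quad\|\UU_p(f)\|\lesssim\|f\|_*\,\xi_p .
\]
When the integrands below are predictable, integration by parts gives
\begin{equation}\label{Umart}
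\UU_p(f)=n^{1/4}\int f(\tfrac{s-S_p}h)\,\dd(M+J^{\alpha'})_s-n^{1/4}\int f'(\tfrac{s-S_p}h)\,\dd\EE_s,
\end{equation}
with $f'(0)=f'(0-)$. This identity holds separately on the half-lines $x\le0$ and $x>0$. We write $g_p=g_{\widehat A^-_{j(p)},\widehat A^+_{j(p)}}$ and $k_p=k_{\widehat A^-_{j(p)}}$.

\begin{prop}\label{prop:expansion}
Let $Z_n=n^{1/4}\int_0^1H(\MM)^*\dd\MM$. There are variables $R_{n,\alpha}$ with $E[R_{n,\alpha}^2]\lesssim q(\alpha)$, the constant not depending on $\alpha$, such that
\begin{align}
n^{1/4}\tr\{\Lambda(\widehat{QV}_n-[X,X]_1)\}
&=Z_n+n^{1/4}\int_0^1H(\MM+(J^\alpha,0))_s^*\,(b^\alpha_s,0)\,\dd s+\sum_{p\in\PP_\alpha}\Delta_p^*\UU_p(k_p)\nonumber\\
&\quad+\sum_{p\in\PP_{\alpha'}}\chi(\|\Delta_p\|/u)\,\Delta_p^*\UU_p(2\Lambda g_p-k_p)+R_{n,\alpha}+o_p(1),\label{expQ}\\
n^{1/4}\Bigl(\widehat F_n-\sum_{t\le1}F(\Delta X_t)\Bigr)&=\sum_{p\in\PP_\alpha}\nabla F(\Delta_p)\UU_p(g_p)+o_p(1).\label{expF}
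\end{align}
\end{prop}

\begin{proof}
\emph{Step 1.} We apply Lemma \ref{lem:decomp} to $Y^\alpha$. The terms with $\Omega$ add up to $\tr(\Lambda[X^\alpha,X^\alpha]_1)+O_p(m\rho)$, and $m\rho=o(n^{-1/4})$. Expand $n^{1/4}\int H(V^\alpha)^*\dd V^\alpha$ bilinearly and use Lemma \ref{lem:H}(a). The terms with the drift inside $H$ are $o_p(1)$. The three double martingale integrals which involve $J^\alpha$ form $R_{n,\alpha}$. What is left is the first two terms of \eqref{expQ}.

\emph{Step 2.} Uniformly in $p\in\PP_{\alpha'}$, in $|y|\le w/h$ and in $f$ as above with $\|f\|_*\lesssim1$, we claim that
\begin{equation}\label{local}
Y^{\alpha'}\bigl(f(\tfrac{\cdot-S_p}h-y)\bigr)=n^{-1/4}\UU_p(f)+O_p(n^{-3/10}).
\end{equation}
Use \eqref{sbp} with $x=X^{\alpha'}_{S_p}$. After one more integration by parts, the noise term is the integral of $\check\EE_{S_p+h(\cdot+y)}-\EE_{S_p}$ against the measure $\dd f'$. Replacing $\check\EE$ by $\EE$, removing the shift $y$ and dropping the atom of $\dd f'$ at the origin each cost $O(\varrho_n)$.

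In the other term of \eqref{sbp}, replacing $\check X^{\alpha'}$ by $X^{\alpha'}$ costs $O(\sqrt r)$ in $L^1$ given $\mathcal F_0^{\alpha'}$, by \eqref{times}. The drift contributes $O(h\log n)$. Removing the shift costs $O(n^{-1/4}\xi_pw/h)$, because $\int\|f'(x-y)-f'(x)\|(1+|x|)\dd x\lesssim|y|$. This proves \eqref{local}.

\emph{Step 3.} Let $j=j(p)$ and $A=\widehat A^-_j$. For $t\in I_j$, the difference $\overline Y_t-\overline Y^{\alpha'}_t$ vanishes when $|t-S_p|>3\rho/2$, and
\[
\overline Y_t-\overline Y^{\alpha'}_t=g_A(\tfrac{S_p-t}h)\Delta_p+O\bigl(\tfrac rhe^{-c|S_p-t|/h}\bigr),\qquad E\bigl[\|\overline Y^{\alpha'}_t\|^2\big|\mathcal F_0^{\alpha'}\bigr]\lesssim h .
\]
By linearity,
\[
\frac2h\int g_A(\tfrac{S_p-t}h)^*\Lambda_A\overline Y_t^{\alpha'}\dd t=Y^{\alpha'}\bigl(k_A(\tfrac{\cdot-S_p}h)\bigr).
\]
The jump changes the bias correction by at most $O(n^{-1})(1+\max_{k,i}|\Delta_iY^k|)=O_p(n^{-1/2})$. By \eqref{normal} and \eqref{local}, its total contribution to $\tr(\Lambda\MRC_j)$ is therefore
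\begin{equation}\label{contribution}
\Delta_p^*\Lambda\Delta_p+n^{-1/4}\Delta_p^*\UU_p(k_p)+O_p(n^{-3/10}),
\end{equation}
uniformly in $p$. Adding these contributions for $p\in\PP_\alpha$ to Step 1 gives the third term of \eqref{expQ}.

\emph{Step 4.} Let $j=j(p)$ and $|\widehat S_j-S_p|<w$. The part of $\widehat R_j$ which is quadratic in $\overline Y^{\alpha'}$ has conditional expected norm $O(\rho)$. So $\tr(\Lambda\widehat R_j)$ is also given by \eqref{contribution}. The jump contributes $\Delta_p+O(w/h)$ to $\widehat J_j$, and $w/h=n^{-5/16}$. Hence \eqref{local} yields
\[
\widehat J_j=\Delta_p+n^{-1/4}\UU_p(g_p)+O_p(n^{-3/10}).
\]
It follows that
\[
\tr\{\Lambda(\widehat J_j\widehat J_j^*-\widehat R_j)\}=n^{-1/4}\Delta_p^*\UU_p(2\Lambda g_p-k_p)+O_p(n^{-3/10}).
\]
Lemma \ref{lem:detect} now gives \eqref{expQ}. If $\|\Delta_p\|\le5u_0/2$, then $F$ vanishes on a neighborhood of $\Delta_p$ of radius $u_0/2$. Otherwise $p\in\PP_\alpha$ and $\chi_j=1$. This gives \eqref{expF}.
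\end{proof}

\subsubsection{Stable convergence}

The following variant of Jacod's stable limit theorem only needs convergence of the terminal variance. This lets us treat the continuous part and the jumps together.

\begin{lem}\label{lem:stable}
Fix $\alpha$. Let $L^n$ be square-integrable $\mathbf F^\alpha$-martingales starting at $0$. Suppose that
\begin{enumerate}[noitemsep,label={\normalfont(\roman*)}]
\item $\langle L^n\rangle_1\to^p\mathsf v$ for a bounded $\mathcal F^{(0)}$-measurable variable $\mathsf v$,
\item $E\sum_{s\le1}|\Delta L^n_s|^4\to0$,
\item $\sup_{t\le1}|\langle L^n,N\rangle_t|\to^p0$ for every bounded $\mathbf G^\alpha$-martingale $N$.
\end{enumerate}
Then $L_1^n$ converges stably to a centered mixed normal variable with variance $\mathsf v$.
\end{lem}

\begin{proof}
We drop $n$. Replacing $L$ by $\int1_{\{\langle L\rangle\le\|\mathsf v\|_\infty+1\}}\dd L$, we may assume that $\langle L\rangle$ is bounded. Then $G=\exp(\mathrm iL+\frac12\langle L\rangle)$ is bounded, and It\^o's formula gives
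\[
G=1+\mathrm i\int G_-\dd L-\frac12\int G_-\dd([L,L]-\langle L\rangle)+G' .
\]
The variation of $G'$ is at most a constant times $\sum(|\Delta L|^3+|\Delta L|\Delta\langle L\rangle+(\Delta\langle L\rangle)^2)$. We have $E\sum(\Delta\langle L\rangle)^2\le E\sum|\Delta L|^4$. So this variation tends to 0 in $L^1$, and the second integral tends to 0 in $L^2$.

Let $U$ be bounded and $\mathcal F^{(0)}$-measurable, and put $N_t=E[U|\mathcal G^\alpha_t]$ and $B=\langle L,N\rangle$. By \eqref{immersion}, $E[UG_1]=E[U]+\mathrm iE\int_0^1G_-\dd B+o(1)$. Since $B$ is predictable, $\int_0^1G_-\dd B=G_1B_1-\int_0^1B\,\dd G$. This tends to 0 in probability by (iii) and the Lenglart inequality. It is bounded in $L^2$ by the Kunita--Watanabe inequality. Hence $E[Ue^{\mathrm iL_1+\mathsf v/2}]\to E[U]$. It remains to apply this to $xL$ and $Ue^{-x^2\mathsf v/2}$ for $x\in\mathbb R$.
\end{proof}

From now on $\mm_n\to\mm$. Take independent two-sided $2d$-dimensional Wiener processes $\mathsf W_p$, independent of $\mathcal F^{(0)}$ and $Z^c$, and set
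\[
\UU^\circ_p(f)=\int_{-\infty}^0(f,-f')C_{S_p-}^{1/2}\,\dd\mathsf W_p+\int_0^\infty(f,-f')C_{S_p}^{1/2}\,\dd\mathsf W_p .
\]
Let $g_p^\circ=g_{A^\circ_{S_p-},A^\circ_{S_p}}$ and $k_p^\circ=k_{A^\circ_{S_p-}}$, both without the cutoff. By \eqref{APi},
\[
\int_0^\infty e^{-xA}(\Sigma+A\Psi A^*)e^{-xA^*}\dd x=\Pi .
\]
We may therefore take $U_{S_p}=\UU_p^\circ(g_p^\circ)$ in the definition of $Z$.

\begin{lem}\label{lem:joint}
$\bigl(Z_n,(\UU_p(g_p),\UU_p(k_p))_{p\in\PP_\alpha}\bigr)\to^{d_s}\bigl(\tr(\Lambda Z^c),(\UU^\circ_p(g^\circ_p),\UU^\circ_p(k^\circ_p))_{p\in\PP_\alpha}\bigr)$.
\end{lem}

\begin{proof}
\emph{Step 1: the variance of $Z_n$.} Write $H=H(\MM)$ and $\zeta=\zeta(\MM)$. The predictable variation is
\[
\frac1h\int_0^1H^*\dd\langle\MM\rangle H=\frac1h\int_0^1\frac1w\int_{(s,s+w]}H^*\dd\langle\MM\rangle H\,\dd s=\frac1h\int_{2\rho}^1\zeta_s^*C_{s-2\rho}\zeta_s\,\dd s+o_p(1),
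\]
by Lemma \ref{lem:H}(a)--(b) and \eqref{bracket}. At distance at least $4\rho$ from the grid, the matrix
\[
\frac1h\Bigl(\zeta_s\zeta_s^*-\int_{(s-2\rho,s]}\mathbf k_{A(s)}(\tfrac{s-s'}h)\,\dd\langle\MM\rangle_{s'}\,\mathbf k_{A(s)}(\tfrac{s-s'}h)^*\Bigr)
\]
is bounded in $L^2$, measurable at time $s$, and centered given $\mathcal F^\alpha_{s-2\rho}$. Its integral against $C_{s-2\rho}\,\dd s$ thus has second moment $O(\rho)$. By \eqref{bracket} and Lemma \ref{lem:pilot}, the predictable variation converges in probability to
\[
\int_0^1\int_0^\infty\tr\{C_s\mathbf k_{A^\circ_s}(x)C_s\mathbf k_{A^\circ_s}(x)^*\}\,\dd x\,\dd s .
\]

We compute the inner integral. Since $\mathbf k_A(-x)=\mathbf k_A(x)^*$, it equals $2\int_{\mathbb R}\tr\{\Lambda_A\mathsf c(y)\Lambda_A\mathsf c(y)^*\}\dd y$, where $\mathsf c(y)=\int\mathbf g_A(x)C\mathbf g_A(x+y)^*\dd x$. For $g(x)=e^{-a|x|}$ we have
\[
\int\{a^2g(x)g(x+y)+g'(x)g'(x+y)\}\,\dd x=2ae^{-a|y|},
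\]
so $\mathsf c(y)=2R\mathsf De^{-|y|\mathsf D}R^*$. Put $\widetilde\Lambda=R^*\Lambda R$. The entries of $R^*\Lambda_AR$ are $\frac12(a_k+a_l)\widetilde\Lambda^{kl}$. The inner integral is therefore
\begin{equation}\label{variance}
4\sum_{k,l}(\widetilde\Lambda^{kl})^2a_ka_l(a_k+a_l)=8\tr(\Lambda\Pi\Lambda\Sigma).
\end{equation}

\emph{Step 2: the other conditions for $Z_n$.} An interval of length $h$ contains $O(nh)$ jumps of $\EE$, each with conditional fourth moment $O(n^{-2})$. By Lemma \ref{lem:H}(a), the expectation in (ii) is $O(n\cdot h^2\cdot n^{-1})\to0$. For $N$ as in (iii) we have $\langle\EE,N\rangle=0$ and $\dd\langle M,N\rangle_s=\sigma_s\phi_s\dd s$, with a fixed $\phi\in L^2(P^{(0)}\otimes\dd s)$. So (iii) follows from Lemma \ref{lem:H}(c).

\emph{Step 3: the jumps.} It suffices to consider the first $p_0$ atoms of $\PP_\alpha$. We first show that $J^{\alpha'}$ can be omitted from $\UU_p$. For any $a>0$, with probability tending to one there is no other atom with $\Gamma>a$ within $3\rho$ of $S_p$. Then $J^{\alpha'}$ can be replaced by $J^{a\wedge\alpha'}$, up to a negligible drift. The latter contributes $O(q(a)^{1/2})$ in $L^2$, uniformly in $\|f\|_*\le1$, and $q(a)\to0$ as $a\to0$.

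Next take deterministic weights in $\mathcal A$. By \eqref{Umart}, $\UU_p(f)$ is the terminal value of a martingale which moves only on $[S_p-2\rho,S_p+2\rho]$. By \eqref{bracket}, its predictable covariation converges to the conditional covariance of $\UU_p^\circ(f)$. For this martingale the expectation in (ii) is $O(h)$. The supremum in (iii) is at most a constant times $(\int_{|s-S_p|\le2\rho}\|\phi_s\|^2\dd s)^{1/2}$, which tends to 0. The predictable variation of the martingale defining $Z_n$ over this window is $O_p(\rho)$, and different windows are disjoint. So all cross variations vanish in the limit, and Lemma \ref{lem:stable} applies to every linear combination.

Finally, $\UU_p(g_{A,A'})$ and $\UU_p(k_A)$ are Lipschitz in $(A,A')$ with the tight constants $O(\xi_p)$. The stable convergence thus holds in the space of continuous functions on $\mathcal A^2$. By Lemma \ref{lem:pilot}, $\widehat A^-_{j(p)}\to^pA^\circ_{S_p-}$ and $\widehat A^+_{j(p)}\to^pA^\circ_{S_p}$. We may therefore insert the estimated weights.
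\end{proof}

\subsubsection{Completion of the proof}

By the compensation formula, $E\sum_p\|\Delta_p-\Delta^\circ_p\|^2\le\dist(\mm,\mm_n)\to0$. Also $b^\alpha$ converges in $L^2(P^{(0)}\otimes\dd s)$, so the second term of \eqref{expQ} is $o_p(1)$ by Lemma \ref{lem:H}(c).

(a) Take $\alpha<u/2$, so that $\alpha'=\alpha$. Apply Lemma \ref{lem:joint} to \eqref{expQ}--\eqref{expF}, and then let $\alpha\to0$. The second component converges to that of $Z$. Jointly with it, the left side of \eqref{expQ} converges stably to
\[
\tr(\Lambda Z^c)+2\sum_p\Delta_p^{\circ*}\Lambda U_{S_p}+\sum_p\{1-\chi(\|\Delta^\circ_p\|/u)\}\,\Delta_p^{\circ*}\UU_p^\circ(k_p^\circ-2\Lambda g_p^\circ).
\]
Both series converge, because their terms are conditionally independent and centered with variances $O(\|\Delta_p^\circ\|^2)$. The expression is linear in $\Lambda$ and defines $Z(u)$. The last series has conditional variance $O(\sum_p\|\Delta_p^\circ\|^21_{\{\|\Delta_p^\circ\|\le2u\}})$, which tends to 0 as $u\to0$.

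(b) Now $u=1/\log n$, so $\chi(\|\Delta_p\|/u)\Delta_p\to^p\Delta_p^\circ$ for each $p$. Put
\[
\mathbb T_{n,\alpha}=\sum_{p\in\PP_{\alpha'}\setminus\PP_\alpha}\chi(\|\Delta_p\|/u)\,\Delta_p^*\UU_p(2\Lambda g_p-k_p).
\]
As in (a), it suffices to prove that
\begin{equation}\label{tail}
\lim_{\alpha\to0}\limsup_{n\to\infty}P(|\mathbb T_{n,\alpha}|>\eta)=0\quad\text{for every }\eta>0 .
\end{equation}
We have $|\mathbb T_{n,\alpha}|\lesssim\sum_{p\in\PP_{\alpha'}\setminus\PP_\alpha}\Gamma(z_p)\xi_p$. The expectation of this sum is $O(\int_{\{\Gamma\le\alpha\}}\Gamma\,\dd\nu)$, and \eqref{tail} follows.

(c) Again it suffices to prove \eqref{tail}. Split each $\UU_p$ into its parts on $x\le0$ and $x>0$. In the first part replace $\Delta_p=\delta(S_p,z_p)$ by $\delta(S_p-2\rho,z_p)$. In the second part replace $\widehat A^+_{j(p)}$ by $A_{S_p}$. The map $x\mapsto\chi(\|x\|/u)x$ has Lipschitz constant at most 3, so the total error is bounded by a constant times
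\[
\max_p\xi_p\sum_{p\in\PP_{\alpha'}}\Bigl(\|\delta(S_p,z_p)-\delta(S_p-2\rho,z_p)\|+\|\widehat A^+_{j(p)}-A_{S_p}\|\Bigr).
\]
The number of terms and $\max_p\xi_p$ are bounded in probability by powers of $\log n$. By \ref{A4} and the compensation formula, the squares of the first norms have a sum with expectation $O(\rho^\varpi)$. The successive times $S_p$ are $\mathbf F^{(0)}$-stopping times, and $q(a)\lesssim a^\varpi$. So by \ref{A4} and Lemma \ref{lem:pilot}, the sum of the second norms is bounded in probability by a negative power of $n$. The total error is thus $o_p(1)$.

After the replacements, \eqref{Umart} expresses the sum as a stochastic integral with an $\mathbf F^{\alpha'}$-predictable integrand supported on disjoint windows. Its second moment given $\mathcal F_0^{\alpha'}$ is at most a constant times $\sum_{p\in\PP_{\alpha'}\setminus\PP_\alpha}\Gamma(z_p)^2$. The expectation of this sum is at most $q(\alpha)$, and \eqref{tail} follows.\hfill$\Box$

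\subsection{Proof of Theorem \ref{thm:minimax}}

Fix $u\le u_0$. By a diagonal argument, $\lim_\varepsilon\limsup_n\mathcal R_n(\widehat\Xi_n(u);\mm,\varepsilon)$ is the upper limit of the risks along some sequence $\mm_n\to\mm$. By Theorem \ref{thm:clt}(a) it equals $E[\ell(Z(u))]$. Letting $u\to0$ gives the upper bound.

For the lower bound we first study Gaussian models with piecewise constant coefficients. We then find a mixture of such models in each neighborhood of $\mm$. The mixing weights depend on $W$, which is why Lemma \ref{lem:bayes} concerns a weighted risk.

\subsubsection{A Gaussian model}

Let $0=\tau_0<\dots<\tau_N=1$ be deterministic, with $l_j=\tau_j-\tau_{j-1}$. Suppose that the drift and $(\sigma,\lambda,\Upsilon)$ are deterministic and constant on each interval $[\tau_{j-1},\tau_j)$. The corresponding values carry the index $j$. Suppose that $X$ jumps only at the times $\tau_j$, $j\in\mathcal J\subset\{1,\dots,N-1\}$, by deterministic amounts $\Delta_j$. The times follow the regular scheme, and $\epsilon^k_i=(\Upsilon^k_{t_i^k})^{1/2}\eta^k_i$ with independent standard normal $\eta_i^k$.

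The local parameter $\theta=((H_j),(c_j))$ consists of symmetric matrices and vectors. Under $\theta$ we keep the drift and replace
\begin{equation}\label{perturb}
\sigma_j\ \text{ by }\ (\Sigma_j+n^{-1/4}H_j)^{1/2}\Sigma_j^{-1/2}\sigma_j,\qquad\Delta_j\ \text{ by }\ \Delta_j+n^{-1/4}c_j\quad(j\in\mathcal J).
\end{equation}
We allow $\theta$ to have further coordinates which do not enter the model. The data and the target are denoted by $Y^\theta$ and $\Xi^\theta$. Then $n^{1/4}(\Xi^\theta-\Xi^0)$ converges to
\[
\dot\Xi\theta=\Bigl(\sum_jl_jH_j+\sum_{j\in\mathcal J}(\Delta_jc_j^*+c_j\Delta_j^*),\ \sum_{j\in\mathcal J}\nabla F(\Delta_j)c_j\Bigr).
\]
Take $R_j$ and $a_{jk}$ from \eqref{APi}, put $\widehat H_j=R_j^{-1}H_j(R_j^*)^{-1}$, and define a symmetric matrix $\bar{\mathsf I}$ by
\[
\theta^*\bar{\mathsf I}\theta=\sum_jl_j\sum_{k,k'}\frac{(\widehat H_j^{kk'})^2}{4a_{jk}a_{jk'}(a_{jk}+a_{jk'})}+\sum_{j\in\mathcal J}c_j^*(\Pi_j+\Pi_{j+1})^{-1}c_j .
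\]
We have $\tr(\Lambda H_j)=\tr(R_j^*\Lambda R_j\widehat H_j)$. Hence, by \eqref{variance}, the matrix $\mathsf V_\varsigma=\dot\Xi(\bar{\mathsf I}+\varsigma^{-2}\Id)^{-1}\dot\Xi^*$ increases to the covariance of $Z$ in this model as $\varsigma\to\infty$.

\begin{lem}\label{lem:lan}
Every subsequence has a further subsequence along which the likelihood ratios satisfy, under $\theta=0$,
\[
\log L_n(\theta)=\theta^*\mathsf S_n-\tfrac12\theta^*\mathsf I\theta+o_p(1),\qquad\mathsf S_n\to^d\mathbf N(0,\mathsf I),\qquad\text{for some }\mathsf I\le\bar{\mathsf I}.
\]
\end{lem}

\begin{proof}
Divide each observation by the standard deviation of its noise. Define an operator $\mathsf L$ on $L^2([0,1];\mathbb R^d)$ and a vector $\mathsf m$ by
\[
(\mathsf Lf)_{k,i}=(\Upsilon^k_{t^k_i})^{-1/2}\int_0^{t^k_i}f^k(s)\,\dd s,\qquad\mathsf m_{k,i}=(\Upsilon^k_{t^k_i})^{-1/2}\sum_{j\in\mathcal J}c_j^k1_{\{t^k_i\ge\tau_j\}} .
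\]
Regard $\Sigma$ and $H$ as multiplication operators. The data are Gaussian with covariance $\mathsf C=\Id+\mathsf L\Sigma\mathsf L^*$. The parameter $\theta$ adds $n^{-1/4}\mathsf m$ to the mean and $n^{-1/4}\mathsf LH\mathsf L^*$ to the covariance. Put
\[
\mathsf T=n^{-1/4}\mathsf C^{-1/2}\mathsf LH\mathsf L^*\mathsf C^{-1/2},\qquad\mathsf y=n^{-1/4}\mathsf C^{-1/2}\mathsf m .
\]
The operator norm of $\mathsf T$ is $O(n^{-1/4})$. We show below that
\begin{equation}\label{info}
\limsup_n\bigl(\tfrac12\tr\mathsf T^2+\|\mathsf y\|^2\bigr)\le\theta^*\bar{\mathsf I}\theta .
\end{equation}
With $\mathsf z$ denoting the standardized data, a Taylor expansion then gives
\[
\log L_n(\theta)=\tfrac12(\mathsf z^*\mathsf T\mathsf z-\tr\mathsf T)+\mathsf y^*\mathsf z-\tfrac12\bigl(\tfrac12\tr\mathsf T^2+\|\mathsf y\|^2\bigr)+o_p(1).
\]
The first two terms are linear in $\theta$. Choose a subsequence along which the last quadratic form converges. The lemma then follows from Lyapunov's theorem after diagonalizing $\mathsf T$.

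\emph{The covariance term.} Let $\mathsf B=\Sigma^{1/2}\mathsf L^*\mathsf L\Sigma^{1/2}$, $\Phi(\mathsf B)=\mathsf B(\Id+\mathsf B)^{-1}$ and $\widetilde H=\Sigma^{-1/2}H\Sigma^{-1/2}$. Then $\tr\mathsf T^2=n^{-1/2}\tr\{(\Phi(\mathsf B)\widetilde H)^2\}$. The operator $\mathsf L^*\mathsf L$ has the kernel $n\int_{s\vee t}^1\Psi_{s'}^{-1}\dd s'+O(1)$. Let $\mathsf B_0$ be the version of $\mathsf B$ without this $O(1)$ term. Let $\mathsf B_1=\mathsf P\mathsf B_0\mathsf P$, where $\mathsf P$ projects onto the functions with mean zero on each interval $[\tau_{j-1},\tau_j)$.

The operator $\mathsf B-\mathsf B_0$ has bounded Hilbert--Schmidt norm, and $\mathsf B_0-\mathsf B_1$ has rank at most $2Nd$. Moreover $0\le\Phi\le\Id$ and
\[
\Phi(\mathsf B)-\Phi(\mathsf B')=(\Id+\mathsf B')^{-1}(\mathsf B-\mathsf B')(\Id+\mathsf B)^{-1}.
\]
It follows that $\Phi(\mathsf B)-\Phi(\mathsf B_1)$ has bounded Hilbert--Schmidt norm.

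On the $j$th interval, $\mathsf B_1$ is diagonalized by the functions $\cos(i\pi(t-\tau_{j-1})/l_j)$, $i\ge1$, times the columns of the orthogonal matrix $\Sigma_j^{-1/2}R_j\mathsf D_j$. The eigenvalues are $a_{jk}^2/x_{ji}^2$, where $x_{ji}=i\pi/(l_j\sqrt n)$. In particular $\Phi(\mathsf B_1)$ has Hilbert--Schmidt norm $O(n^{1/4})$. Consequently
\[
\tr\mathsf T^2=n^{-1/2}\sum_j\sum_{k,k'}\sum_{i\ge1}\frac{(\widehat H_j^{kk'})^2}{(a_{jk}^2+x_{ji}^2)(a_{jk'}^2+x_{ji}^2)}+O(n^{-1/4}).
\]
Since $\int_0^\infty(a^2+x^2)^{-1}(a'^2+x^2)^{-1}\dd x=\pi/\{2aa'(a+a')\}$, the quantity $\frac12\tr\mathsf T^2$ converges to the first sum in $\theta^*\bar{\mathsf I}\theta$.

\emph{The mean term.} We have $\mathsf C=\mathsf G\mathsf G^*$ with $\mathsf G=(\mathsf L\Sigma^{1/2},\Id)$, so $\mathsf m^*\mathsf C^{-1}\mathsf m=\min\{\|x\|^2:\mathsf Gx=\mathsf m\}$. Hence, for every $f$,
\[
\|\mathsf y\|^2\le h\int_0^1f^*\Sigma^{-1}f\,\dd t+h\|\mathsf m-\mathsf Lf\|^2 .
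\]
For $j\in\mathcal J$ let the signs $-$ and $+$ refer to the left and the right of $\tau_j$, and put $c_j^\pm=\Pi_\pm(\Pi_-+\Pi_+)^{-1}c_j$. Take $f=\sum_{j\in\mathcal J}f_j$, where $f_j(t)=h^{-1}A_\pm e^{-|t-\tau_j|A_\pm/h}c_j^\pm$ on the respective sides. Up to exponentially small terms,
\[
c_j1_{\{t\ge\tau_j\}}-\int_0^tf_j(s)\,\dd s=\pm e^{-|t-\tau_j|A_\pm/h}c_j^\pm .
\]
By \eqref{APi}, $A^*\Sigma^{-1}A=\Psi^{-1}$ and $\int_0^\infty e^{-xA^*}\Psi^{-1}e^{-xA}\dd x=\frac12\Pi^{-1}$. So each of the two terms bounding $\|\mathsf y\|^2$ converges to
\[
\frac12\sum_{j\in\mathcal J}\sum_\pm(c_j^\pm)^*\Pi_\pm^{-1}c_j^\pm=\frac12\sum_{j\in\mathcal J}c_j^*(\Pi_j+\Pi_{j+1})^{-1}c_j .
\]
This proves \eqref{info}.
\end{proof}

The next lemma is a weighted form of the usual Bayes argument for minimax bounds \citep{Ha1972}. Let $\pi_\varsigma=\mathbf N(0,\varsigma^2\Id)$ and $\ell_\varsigma=\int\ell\,\dd\mathbf N(0,\mathsf V_\varsigma)$.

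\begin{lem}\label{lem:bayes}
Let $\phi$ be a measurable function of $(W_t)_{t\le1}$ with values in $[0,1]$. Then, for any estimators $T_n$,
\[
\liminf_n\int_{\|\theta\|\le\log n}E\bigl[\phi\,\ell(n^{1/4}(T_n(Y^\theta)-\Xi^\theta))\bigr]\pi_\varsigma(\dd\theta)\ge E[\phi]\,\ell_\varsigma .
\]
\end{lem}

\begin{proof}
By approximation in $L^1$ we may assume that $\phi$ is a continuous function of finitely many values of $W$. Each such value is an affine function of finitely many one-sided limits of $X$. These limits are consistently estimated by local averages of the data. Hence there are statistics $\phi_n\in[0,1]$ with $\phi_n(Y^\theta)\to^p\phi$ for every $\theta$, and we may replace $\phi$ by $\phi_n$.

Take a subsequence as in Lemma \ref{lem:lan}. The laws under $\theta$ are contiguous to those under $0$, so $L_n(\theta)$ is uniformly integrable. For $x>0$ put
\[
L'_n(\theta)=\exp(\theta^*\mathsf S_n-\tfrac12\theta^*\mathsf I\theta)1_{\{\|\mathsf S_n\|\le x\}} .
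\]
Then $E_0|L_n(\theta)1_{\{\|\mathsf S_n\|\le x\}}-L_n'(\theta)|$ tends to 0 and is at most $1+e^{x\|\theta\|}$. Up to $o(1)$, the integral in the lemma is therefore at least
\[
E_0\Bigl[\phi_n\int\ell\bigl(n^{1/4}(T_n-\Xi^0)-\dot\Xi\theta\bigr)L_n'(\theta)\pi_\varsigma(\dd\theta)\Bigr]\ge\ell_\varsigma\int E_0[\phi_nL_n'(\theta)]\,\pi_\varsigma(\dd\theta).
\]
The inequality follows from the lemma of \citet{A1955}, because $L'_n(\theta)\pi_\varsigma(\dd\theta)$ is a multiple of a Gaussian law with covariance $(\mathsf I+\varsigma^{-2}\Id)^{-1}\ge(\bar{\mathsf I}+\varsigma^{-2}\Id)^{-1}$. The last integral is at least $E[\phi]-\int P_\theta(\|\mathsf S_n\|>x)\pi_\varsigma(\dd\theta)-o(1)$. Let $n\to\infty$ and then $x\to\infty$, using contiguity.
\end{proof}

\subsubsection{Reduction to the Gaussian model}

Take $\alpha>0$ and a dyadic partition of $[0,1]$. Choose predictable $b'$ and $\delta'$ which are constant in time on each dyadic interval, with $\|b'\|\le K/2$ and $\|\delta'\|\le\frac12\Gamma1_{\{\Gamma>\alpha\}}$. We require that they take finitely many values, the values of $\delta'$ being functions of $z$. By a monotone class argument, such coefficients approximate $b$ and $\delta$ in $L^2$ as $\alpha\to0$ and the partition is refined.

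Let $0=\tau_0<\dots<\tau_N=1$ consist of the dyadic points and the times of the atoms in $\PP_\alpha$. On $[\tau_{j-1},\tau_j)$ let $\VV'$ be $\VV_{\tau_{j-1}}$ rounded to a fine lattice. Use the regular scheme for $\lambda'$ and Gaussian noise with variances $\Upsilon'$, and call this model $\mm'$. Since $\mm$ is interior, every jump time of $\VV$ eventually belongs to the partition. Thus $\sup_t\|\VV'_t-\VV_t\|\to0$ a.s.\ and $\dist(\mm,\mm')\to0$ as the approximation is refined. The conditional covariance of the limit variable $Z'$ of $\mm'$ then converges in probability to that of $Z$, so $E[\ell(Z')]\to E[\ell(Z)]$.

Fix $\varepsilon>0$, such a model $\mm'$ with $\dist(\mm,\mm')<\varepsilon$, and $N_0\in\mathbb N$. For $\theta=(H_j,c_j)_{j\le N_0}$ define $\mm^\theta$ by changing $\mm'$ on its first $N_0$ intervals. On the $j$th interval, change $\sigma'$ as in \eqref{perturb}, add $n^{-1/4}c_j1_{\{\Gamma>\alpha\}}$ to $\delta'$ for $t\in(\tau_{j-1},\tau_j]$, and add $n^{-1/4}c_j\nu(\Gamma>\alpha)$ to $b'$. The drift between the jumps is unchanged. For large $n$ and all $\|\theta\|\le\log n$, the model $\mm^\theta$ belongs to $\mathcal M(\Gamma)$ and $\dist(\mm,\mm^\theta)<\varepsilon$.

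Divide $\{N\le N_0\}$ into finitely many events $E_a$ according to $N$ and the successive values of $(b',\delta',\VV')$. Now condition on the atoms in $\PP_\alpha$, which are independent of $W$. On $E_a$ the data and the target of $\mm^\theta$ coincide with those of a Gaussian model as above, where $\mathcal J$ indexes the atoms. The loss in that Gaussian model is a function of the atoms, $W$ and $(\eta^k_i)$, and $(\eta_i^k)$ is independent of $\mathcal F^{(0)}$. So $1_{E_a}$ may be replaced by its conditional expectation $\phi$ given the atoms and $(W_t)_{t\le1}$.

We bound the supremum in $\mathcal R_n$ from below by the integral over $\|\theta\|\le\log n$ with respect to $\pi_\varsigma$. Lemma \ref{lem:bayes} and Fatou's lemma give
\[
\liminf_n\inf_{T_n}\mathcal R_n(T_n;\mm,\varepsilon)\ge E[\ell_\varsigma1_{\{N\le N_0\}}],
\]
where $\ell_\varsigma$ is computed from the realized coefficients of $\mm'$. The right side tends to $E[\ell(Z')]$ as $\varsigma\to\infty$ and $N_0\to\infty$. Refining $\mm'$ completes the proof.\hfill$\Box$

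\subsection{Proof of Theorem \ref{thm:dichotomy}}\label{proof:dichotomy}

Part (a) follows from Theorem \ref{thm:clt}(b) by the diagonal argument used above. A sequence which is efficient on $\mathcal M(\Gamma)$ is efficient on each $\mathcal M(\Gamma1_{\{\Gamma>\alpha\}})$, and the conclusion of (b) contradicts efficiency at $\mm_0$ for the loss $1\wedge\|\cdot\|$. So it remains to prove (b).

Choose $\alpha_1\le u_0$ with $q(\alpha_1)<\varepsilon$. For $0<\alpha<\alpha_1$ put
\[
\Gamma_0=\tfrac12\Gamma1_{\{\alpha<\Gamma\le\alpha_1\}},\qquad\beta=\int\Gamma_0\,\dd\nu .
\]
By assumption, $\beta\to\infty$ as $\alpha\to0$. All the models below have the observation times and the noise of $\mm_0$, and they belong to $\mathcal M(\Gamma1_{\{\Gamma>\alpha\}})$. We write $T_n^{11}$ and $\widehat{QV}_n^{11}$ for the estimators of $[X^1,X^1]_1$, the latter with $u=1/\log n$. Put $v=1+\sum_p\Gamma_0(z_p)^2$.

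\emph{Step 1: efficiency determines the estimator.} For a deterministic sequence $\mathsf s=(\mathsf s_1,\mathsf s_2,\dots)$ of signs, set $\mathsf s(t)=\mathsf s_{1+\#\{p\in\PP_\alpha:S_p<t\}}$. Let $\mm_{\mathsf s}$ be the interior model with $b=0$, $\sigma=\Id$ and $\delta(t,z)=\mathsf s(t)\Gamma_0(z)\mathbf e_1$. In this model $[X^1,X^1]_1=v$. We claim that
\begin{equation}\label{equiv}
n^{1/4}(T^{11}_n-\widehat{QV}^{11}_n)\to^p0
\end{equation}
under $\mm_{\mathsf s}$. The argument follows \citet{Bl1951} and \citet{Ha1972}.

For $\theta\in\mathbb R$, multiply $\sigma^{11}$ and $\delta$ by $1+\theta n^{-1/4}$ and set $b_t=\theta n^{-1/4}\beta\mathsf s(t)\mathbf e_1$. The drift between the jumps is unchanged, and the target becomes $(1+\theta n^{-1/4})^2v$. Given $\mu$, and after subtracting this drift, the first component follows the model of Proposition 5.2 in \citet{K2017}. That proposition gives local asymptotic normality for the volatility and the jump sizes, with rate $n^{-1/4}$ and information $(2\sigma\sqrt\Upsilon)^{-1}\Id$. The case without jumps is due to \citet{GJ2001}. Hence the log-likelihood ratio of the data together with $\mu$ is
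\[
\theta\mathsf S_n-\theta^2v/4+o_p(1),
\]
where $\mathsf S_n$ is asymptotically $\mathbf N(0,v/2)$ given $\mu$.

Let $(\xi,\mathsf S,v)$ be a limit in law of $(n^{1/4}(T_n^{11}-v),\mathsf S_n,v)$ along a subsequence, with $\xi\in[-\infty,\infty]$. Apply efficiency to the loss $1-\exp(-(x^{11})^2/2)$. The conditional variance of $Z^{11}$ is $8v$, so Le Cam's third lemma gives
\[
E\bigl[e^{-(\xi-2\theta v)^2/2}\,e^{\theta\mathsf S-\theta^2v/4}\bigr]\ge E[(1+8v)^{-1/2}]\qquad\text{for every }\theta .
\]
We integrate this against $\pi_\varsigma=\mathbf N(0,\varsigma^2)$. Put
\[
\mathsf w_\varsigma=\int e^{\theta\mathsf S-\theta^2v/4}\pi_\varsigma(\dd\theta),\qquad a_\varsigma=\frac{2v\mathsf S}{v/2+\varsigma^{-2}},\qquad y_\varsigma=\frac{4v^2}{v/2+\varsigma^{-2}} .
\]
Here $a_\varsigma$ and $y_\varsigma$ are the posterior mean and variance of $2\theta v$. Since $E[\mathsf w_\varsigma|v]=1$ and $0\le8v-y_\varsigma\le16\varsigma^{-2}$, we obtain
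\[
E\Bigl[\frac{\mathsf w_\varsigma}{\sqrt{1+y_\varsigma}}\Bigl(1-e^{-(\xi-a_\varsigma)^2/(2+2y_\varsigma)}\Bigr)\Bigr]\le E\Bigl[\frac1{\sqrt{1+y_\varsigma}}-\frac1{\sqrt{1+8v}}\Bigr]\le\frac8{\varsigma^2}.
\]
As $\varsigma\to\infty$, the variable $\varsigma\mathsf w_\varsigma$ has a positive limit and $a_\varsigma\to4\mathsf S$. Multiplying by $\varsigma$ and using Fatou's lemma, we find $\xi=4\mathsf S$ a.s. Thus $n^{1/4}(T_n^{11}-v)-4\mathsf S_n\to^p0$. By part (a) for the class $\mathcal M(\Gamma1_{\{\Gamma>\alpha\}})$, the same holds for $\widehat{QV}_n^{11}$. This proves \eqref{equiv}.

\emph{Step 2: jumps which follow the recent return.} Let $\vartheta_t\in\{-1,1\}$ be the sign of $W^1_t-W^1_{(t-h)_+}$. Let $\mm_n$ be the model with $b=0$, $\sigma=\Id$ and $\delta(t,z)=\vartheta_t\Gamma_0(z)\mathbf e_1$. Then $\dist(\mm_0,\mm_n)<\varepsilon$ and $[X^1,X^1]_1=v$.

On the event that $\vartheta_{S_p}=\mathsf s(S_p)$ for all $p\in\PP_\alpha$, the data of $\mm_n$ coincide with those of $\mm_{\mathsf s}$ driven by
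\[
W'=W-\beta\mathbf e_1\int_0^\cdot(\vartheta_t-\mathsf s(t))\,\dd t
\]
in place of $W$. By Girsanov's theorem, the law of $(W',\mu,\epsilon)$ has a density with respect to that of $(W,\mu,\epsilon)$ whose second moment is at most $e^{4\beta^2}$. Finitely many such events cover $\{\#\PP_\alpha\le N_0\}$ for each $N_0$. By the Schwarz inequality, \eqref{equiv} therefore also holds under $\mm_n$.

\emph{Step 3: the bias.} We apply Proposition \ref{prop:expansion} to $\mm_n\in\mathcal M(\Gamma1_{\{\Gamma>\alpha\}})$ with $\Lambda=\mathbf e_1\mathbf e_1^*$. This is allowed because the proposition does not require convergence of the models. Here $J^\alpha=0$ and $b^\alpha=-\beta\vartheta\mathbf e_1$, and $\chi(\|\Delta_p\|/u)\Delta_p=\Delta_p$ for large $n$. By Lemmas \ref{lem:H}(b) and \ref{lem:pilot}, we may replace $H(\MM)$ by $\zeta(\MM)$ in the drift term, and then replace the weights in $\zeta(\MM)$ and $g_p$ by $\Id$. We obtain
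\[
n^{1/4}(\widehat{QV}^{11}_n-v)=Z_n-\beta\int_0^1n^{1/4}\zeta(\MM)^1_s\,\vartheta_s\,\dd s+2\sum_p\Gamma_0(z_p)\,\vartheta_{S_p}\UU_p(g_{\Id})^1+o_p(1).
\]

For a deterministic $f\in L^2(\mathbb R)$ supported in $[-2\rho/h,2\rho/h]$ and $s\ge2\rho$, Gaussian regression on $W^1_s-W^1_{s-h}$ gives
\[
E\Bigl[\vartheta_s\,n^{1/4}\int f(\tfrac{s-s'}h)\,\dd W^1_{s'}\Bigr]=\sqrt{2/\pi}\int_0^1f(x)\,\dd x .
\]
The noise does not contribute to such expectations. Up to the cutoff, $k_{\Id}^{11}(x)=2(1+|x|)e^{-|x|}$ and $g_{\Id}^{11}(x)=e^{-|x|}$.

The variables $n^{1/4}\zeta(\MM)^1_s\vartheta_s$ are bounded in $L^2$ and independent at lags above $2\rho$. Their integral thus converges in probability to $2\sqrt{2/\pi}\int_0^1(1+x)e^{-x}\dd x$. Given $\mu$, the variables $\vartheta_{S_p}\UU_p(g_{\Id})^1$ are independent, with mean $\sqrt{2/\pi}\int_0^1e^{-x}\dd x$ and bounded variance. Finally, $\sum_p\Gamma_0(z_p)$ has mean $\beta$ and variance $\int\Gamma_0^2\dd\nu$. Together with Lemma \ref{lem:H}(a) for $Z_n$, these facts yield
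\[
n^{1/4}(\widehat{QV}^{11}_n-v)=-c_0\beta+Z_n'+o_p(1),\qquad c_0=2\sqrt{2/\pi}\int_0^1xe^{-x}\dd x>0,
\]
where $E[Z_n'^2]\le C_0$ for large $n$, with a constant $C_0$ which does not depend on $\alpha$.

By Step 2 the same expansion holds for $T_n^{11}$. If $c_0\beta>x+1$, the Chebyshev inequality gives
\[
\liminf_nP_{\mm_n}\bigl(n^{1/4}\|T_n-\Xi\|>x\bigr)\ge1-\frac{C_0}{(c_0\beta-x-1)^2}.
\]
Letting $\alpha\to0$ proves (b).\hfill$\Box$

\end{document}
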